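\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{How often can a stationary time series be predicted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morvai and Weiss showed that $E(X_{n+1}|X_0,\dots,X_n)$ can be estimated
strongly consistently along sparse stopping times $\zeta_k$, for every square
integrable stationary time series with almost surely continuous conditional
expectation. We determine how dense the stopping times can be. For ergodic
series we achieve $\zeta_k\le(1+\epsilon)k$ under any prescribed superlinear
moment condition. Without ergodicity, and with a first moment only, we achieve
$\zeta_k\le k\phi_k$, where $\phi_k\to\infty$ as slowly as desired. Both bounds
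are optimal. In particular density one is impossible, which answers a question
of Morvai and Weiss. Without continuity no scheme exists for real-valued series,
and every scheme for binary series must have stopping times of tower growth.
\end{abstract}

\section{Introduction}

Suppose that the values $X_0,X_1,\dots$ of a stationary real-valued time series
are revealed one at a time and that its law is unknown. Cover \cite{Cover} asked
whether $E(X_{n+1}|X_0,\dots,X_n)$ can be estimated with an error that tends to
zero almost surely. The answer is negative even for ergodic binary series, by
Bailey \cite{Bailey} and Ryabko \cite{Ryabko}. (Cf.\ also \cite{GMY}.)

Morvai \cite{M03} solved the binary problem by allowing the estimator to speak
only at stopping times $\zeta_k$. His stopping times grow like a tower of
exponentials. Morvai and Weiss \cite{MW04} treated real-valued series with finite
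second moment and almost surely continuous conditional expectation. They obtained
bounds such as $\zeta_k<k^{3(1+f_k)}$, with $f_k\to\infty$ slowly. In \cite{MW05a}
they studied a second estimator and showed that this particular estimator can fail
without continuity. Further properties of intermittent estimators are developed
in \cite{MW21a}.

Denser stopping times are known for ergodic finitarily Markovian series on
countable alphabets. These are the series in which, almost surely, a finite
stretch of the past determines the conditional law of the next value. For them
positive density was obtained in \cite{MW05b,MW12} and density $1-\epsilon$ in
\cite{MW07}. Density one is possible for finite alphabets when the memory length
has an exponential tail \cite{MW21b}. Whether $\epsilon$ can be removed for all
finitarily Markovian series was left open in \cite{MW07}, and the density one
problem for general ergodic series was posed in \cite{MW11}. In the negative
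direction, a universal scheme cannot eventually predict at \emph{every} time on
all Markov chains \cite{MW05c}.

In this paper we give two schemes with optimal growth for the real-valued setting
of \cite{MW04}. We then show that the remaining hypotheses cannot be dropped, and
we settle both density one questions negatively.

\section{Definition of the Estimators and Main Results}

We take all series to be two-sided, and write $X_m^n=(X_m,\dots,X_n)$ and
$Y_n=X_{-\infty}^n$. The space of pasts $y=(\dots,y_{-1},y_0)$ carries the product
topology, which is the topology of the metric used in \cite{MW04}. Put
\[
e(Y_n)=E(X_{n+1}|Y_n),\qquad m_n=E(X_{n+1}|X_0^n)=E(e(Y_n)|X_0^n).
\]

\begin{definition}
The conditional expectation is almost surely continuous if the restriction of $e$
to some set $C$ with $P(Y_0\in C)=1$ is continuous.
\end{definition}

\begin{definition}
At each time $n\ge1$ a scheme decides whether $n$ belongs to a set $S$ and computes
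a number $h_n$, both as Borel functions of $X_0^n$. The elements of $S$ are
$\zeta_1<\zeta_2<\cdots$, and
\[
g_k=h_{\zeta_k},\qquad N(n)=|S\cap[1,n]|.
\]
The scheme is consistent for a series if, almost surely, $S$ is infinite and
$g_k-m_{\zeta_k}\to0$.
\end{definition}

For $k\ge0$ let $\mathcal P_k$ consist of the intervals $[i2^{-k},(i+1)2^{-k})$
contained in $[-k,k)$ and the two remaining half-lines. Let $[x]^k$ be the cell
containing $x$; we apply this notation coordinatewise. A cylinder is a set
$\{y:[y_{-l}^0]^k=w\}$. The finite unions of cylinders form a countable algebra
$\mathcal A=\{G_1,G_2,\dots\}$ which generates the Borel sets. The cylinders
$Q_k(y)=\{z:[z_{-k}^0]^k=[y_{-k}^0]^k\}$ eventually lie in any neighbourhood of $y$.

\bigskip\noindent
\textbf{The first scheme.} Fix $\epsilon>0$ and a nondecreasing unbounded function
$\rho:[0,\infty)\to[1,\infty)$. Put
\[
\epsilon_i=\frac{2^{-i}\epsilon}{1+\epsilon},\qquad
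\gamma_n=n^{-1/16}+\rho(n^{1/4})^{-1/2},\qquad
Y_t^\circ=(\dots,0,0,X_0,\dots,X_t).
\]
A \emph{rule} is a pair $(A,\varphi)$, where $A\in\mathcal A$ and $\varphi$ is a
function on pasts with finitely many values, all rational, and with level sets in
$\mathcal A$. Fix a list in which every rule appears infinitely often. A rule
\emph{passes test $(i,n)$} if
\begin{equation}\label{test1}
\sum_{t=0}^{n-1}1_{A^c}(Y_t^\circ)\le \epsilon_i n/2
\end{equation}
and if, for every $G\in\{G_1,\dots,G_n\}$ contained in $A$,
\begin{equation}\label{test2}
\Bigl|\sum_{t=0}^{n-1}1_G(Y_t^\circ)\bigl(X_{t+1}-\varphi(Y_t^\circ)\bigr)\Bigr|
\le 2^{-i}\sum_{t=0}^{n-1}1_G(Y_t^\circ)+n\gamma_n .
\end{equation}

Each level $i\ge1$ starts with the first rule of the list. At each time $n\ge i$ it
keeps its rule if the rule passes test $(i,n)$, and otherwise moves to the next
one. Call the resulting rule $(A_{i,n},\varphi_{i,n})$. Level $i$ \emph{objects} at
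time $n$ if $Y_n^\circ\notin A_{i,n}$. The objection is \emph{upheld} if level $i$
has made at most $\epsilon_in$ objections so far, this one included. We put $n$ in
$S$ if no objection is upheld at time $n$. Finally, let
\[
J_{i,n}=[\varphi_{i,n}(Y_n^\circ)-2^{-i},\ \varphi_{i,n}(Y_n^\circ)+2^{-i}],
\]
take the largest $j\le n$ for which $J_{1,n}\cap\dots\cap J_{j,n}$ is nonempty, and
let $h_n$ be the midpoint of this intersection.

\begin{theorem}\label{T1}
For every data sequence the first scheme satisfies
\[
\zeta_k\le(1+\epsilon)k\quad\text{for all }k.
\]
Let $\{X_n\}$ be a real-valued stationary time series with
$E(|X_0|\rho(|X_0|))<\infty$ and almost surely continuous conditional expectation.
Then $g_k-e(Y_{\zeta_k})\to0$ almost surely. If the series is ergodic or bounded,
then also
\[
\lim_{k\to\infty}\bigl|g_k-E(X_{\zeta_k+1}|X_0^{\zeta_k})\bigr|=0
\quad\text{almost surely.}
\]
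\end{theorem}

For example, $\rho(x)=\log(3+x)$ gives a single scheme for $L\log L$, and hence for
all $L_p$ with $p>1$. The idea of covering most of the space by tested cylinders
comes from \cite{MW07}, where the test is for exact memory words. In our setting
there may be no such words, and so all accuracies are handled at once.

\bigskip\noindent
\textbf{The second scheme.} Fix a nondecreasing unbounded sequence of positive
integers $\phi_k$. We use the recurrence times of \cite{MW05a}: $\lambda_0=0$ and
\[
\lambda_j=\lambda_{j-1}+\min\{t>0:[X_t^{\lambda_{j-1}+t}]^j=[X_0^{\lambda_{j-1}}]^j\}.
\]
Put $W_j=[X_0^{\lambda_j}]^j$ and $A_j=\{y:[y_{-\lambda_j}^0]^j=W_j\}$. The
cylinders $A_j$ decrease. Let $\psi_j(x)$ be the left endpoint of $[x]^j$ if
$-j\le x<j$, and $0$ otherwise. With $\nu_n=\max\{j:\lambda_j\le n\}$, define
\[
h_n=\frac1{\nu_n}\sum_{j=0}^{\nu_n-1}\psi_j(X_{\lambda_j+1}),\qquad
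D_n=\max\{j\le\nu_n:Y_n\in A_j\},
\]
where an empty average or maximum is $0$. Both are functions of $X_0^n$. The
stopping times are given by $\zeta_0=0$ and
\begin{equation}\label{stop2}
\zeta_k=\min\bigl\{n>\zeta_{k-1}:n\ge k\,\phi_k^{1/(D_n+1)}\bigr\}.
\end{equation}

\begin{theorem}\label{T2}
For every data sequence the second scheme satisfies $\zeta_k\le k\phi_k$ for all
$k$. It is consistent for every real-valued stationary time series with
$E|X_0|<\infty$ and almost surely continuous conditional expectation.
\end{theorem}

Truncation is a known way to reach a first moment, cf.\ Algoet \cite{Algoet}. The
point of Theorem~\ref{T2} is to combine it with almost linear growth. Neither scheme
is meant to be practical. We also do not address the mean square consistency that
the estimator of \cite{MW04} has in the absence of continuity.

The next theorem shows that $\phi_k$ cannot be bounded, even under the hypotheses
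of \cite{MW04}. It also shows that, for unbounded series, the last assertion of
Theorem~\ref{T1} needs both ergodicity and the factor $\rho$.

\begin{theorem}\label{T3}
Let $\mathcal C$ be the class of integrable stationary series with almost surely
continuous conditional expectation.
\begin{enumerate}
\item[(a)] If a scheme is consistent for all series in $\mathcal C$ with finite
moments of every order, then $N(n)/n\to0$ in probability for fair coin tossing.
\item[(b)] If a scheme is consistent for all ergodic series in $\mathcal C$, then
for one of them $\liminf_n N(n)/n=0$ almost surely.
\end{enumerate}
\end{theorem}

Binary finitarily Markovian series belong to $\mathcal C$. So the following theorem
excludes $\epsilon=0$ in Theorem~\ref{T1}, even asymptotically, and it answers the
questions of \cite{MW07,MW11}.

\begin{theorem}\label{T4}
If a scheme is consistent for all ergodic binary finitarily Markovian series, then
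$P(N(n)/n\to1)<1$ for some stationary ergodic binary Markov chain of finite order.
\end{theorem}

The continuity hypothesis cannot be removed, however sparse the stopping times are.

\begin{theorem}\label{T5}
No scheme is consistent for all stationary, one-dependent, first order Markov
chains with values in $[0,1]$.
\end{theorem}

For binary series continuity can be removed \cite{M03}. Our last result identifies
the price. Let $\log^*n$ be the number of applications of $\log_2$ needed to bring
$n$ to a value at most $1$.

\begin{theorem}\label{T6}
If a scheme is consistent for all stationary ergodic binary series, then for one of
them, almost surely,
\begin{equation}\label{logstar}
\liminf_{n\to\infty}\frac{N(n)}{\log^*n}<\infty
\quad\text{and}\quad
N(n)=o\bigl((\log^*n)^{1+\beta}\bigr)\ \text{ for all }\beta>0 .
\end{equation}
\end{theorem}

The order $\log^*n$ is attained by the scheme of \cite{M03}, which waits for the next
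occurrence of the whole word $X_0^{\zeta_k}$. Indeed, by Kac's lemma the return time
of $X_0^l$ has mean at most $2^{l+1}$, so it is eventually at most $4^l$. Thus
$\zeta_{k+1}\le5^{\zeta_k}$ eventually, and $N(n)\ge\log^*n-O(1)$ almost surely.

\section{Auxiliary Results}

We use two classical facts about an increasing sequence of $\sigma$-fields
$\mathcal F_n$.
\begin{enumerate}
\item[(H)] If $Z_n\to0$ almost surely and $E\sup_n|Z_n|<\infty$, then
$E(Z_n|\mathcal F_n)\to0$ almost surely (Hunt's lemma, cf.\ \cite{BD}).
\item[(L)] If $E_n\in\mathcal F_{n+1}$, then almost surely $E_n$ occurs infinitely
often if and only if $\sum_nP(E_n|\mathcal F_n)=\infty$ (L\'evy, cf.\ \cite{Williams}).
\end{enumerate}

\begin{lemma}\label{interval}
Let $G\in\mathcal A$ depend only on $y_{-d}^0$, and let $J$ be a closed interval such
that $e(Y_0)\in J$ almost surely on $\{Y_0\in G\}$. Then almost surely $e(Y_n)$ and
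$m_n$ lie in $J$ whenever $n\ge d$ and $Y_n\in G$.
\end{lemma}
\begin{proof}
For $e(Y_n)$ this is stationarity. For $m_n$, condition on $X_0^n$, which determines
whether $Y_n\in G$.
\end{proof}

\begin{lemma}\label{uniform}
If $\{X_n\}$ is stationary and $E(|X_0|\rho(|X_0|))<\infty$, then almost surely
\[
\max_{r\le n}\Bigl|\sum_{t=0}^{n-1}1_{G_r}(Y_t^\circ)\bigl(X_{t+1}-e(Y_t)\bigr)\Bigr|
=o(n\gamma_n).
\]
\end{lemma}
\begin{proof}
For fixed $n$ put $X_t'=X_t1_{\{|X_t|\le n^{1/4}\}}$. The variables
$1_{G_r}(Y_t^\circ)(X'_{t+1}-E(X'_{t+1}|Y_t))$ are martingale differences bounded by
$2n^{1/4}$. By Azuma's inequality their sum exceeds $n^{7/8}$ in absolute value with
probability at most $2\exp(-n^{1/4}/8)$. This bound is summable over $r\le n$ and
$n\ge1$, so the Borel--Cantelli lemma applies.

With $\Phi_t=|X_t|\rho(|X_t|)$, the truncation changes each sum by at most
\[
\frac1{\rho(n^{1/4})}\sum_{t=0}^{n-1}\bigl(\Phi_{t+1}+E(\Phi_{t+1}|Y_t)\bigr).
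\]
By the ergodic theorem this is $O(n/\rho(n^{1/4}))$ almost surely. Both this
quantity and $n^{7/8}$ are $o(n\gamma_n)$.
\end{proof}

The next lemma is essentially in \cite{MW05a}.

\begin{lemma}\label{reverse}
For a stationary series all $\lambda_j$ are almost surely finite, and $W_j$
determines $W_{j-1}$. There are suffixes $\hat W_j$ of $[X_{-\infty}^0]^j$, determined
by $Y_0$, such that $(W_j)_{j\ge0}$ has the law of $(\hat W_j)_{j\ge0}$ and
$(W_j,X_{\lambda_j+1})$ has the law of $(\hat W_j,X_1)$.
\end{lemma}
\begin{proof}
Let $\mathcal W_0$ be the set of one-letter words over $\mathcal P_0$. A word $w$ over
$\mathcal P_j$ is put in $\mathcal W_j$ if some shorter word, whose coarsening to
$\mathcal P_{j-1}$ lies in $\mathcal W_{j-1}$, occurs in $w$ exactly twice, as a prefix
and as a suffix. By induction and Poincar\'e recurrence, $W_j$ exists almost surely
and is the only prefix of $[X_0^\infty]^j$ in $\mathcal W_j$.

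The definition is symmetric under reversal of words. So $[X_{-\infty}^0]^j$ almost
surely has exactly one suffix $\hat W_j$ in $\mathcal W_j$. For $w\in\mathcal W_j$ and a
Borel set $F$, stationarity gives
\[
P(W_j=w,\ X_{\lambda_j+1}\in F)=P(\hat W_j=w,\ X_1\in F).
\]
Finally, $W_{j-1}$ arises from $W_j$ and $\hat W_{j-1}$ from $\hat W_j$ by the same map:
coarsen, and take the unique suffix in $\mathcal W_{j-1}$. Hence the two sequences
have the same law.
\end{proof}

The remaining lemmas serve the negative results. If $U_t$ are independent fair bits,
then
\begin{equation}\label{collision}
P(U_{s-L+1}^s=U_{t-L+1}^t)=2^{-L}\qquad(s\ne t),
\end{equation}
whether or not the two blocks overlap. For a binary word $w$ of length $L$ put
$\tau_w=\min\{t\ge-1:U_{t-L+1}^t=w\}$.

\begin{lemma}\label{first}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let
$S$ be a random set of positive integers defined jointly with the bits $U_t$, and put
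$\alpha=\max\{EN(n)/n,\ n^{-1/2}\}$. Then some word $w$, of a length $L$ with
$2^L\ge4n/\alpha$, satisfies
\[
P(\tau_w\in S\cap[L,n])\ge(\alpha^2-1/n)/16 .
\]
\end{lemma}
\begin{proof}
We may assume $\alpha=EN(n)/n$, since otherwise the bound is zero. Choose $L$ with
$4n/\alpha\le2^L<8n/\alpha$. For large $n$ we have $L\le\sqrt n/4\le\alpha n/4$. By
(\ref{collision}), the expected number of $t\in[1,n]$ at which the current word of
length $L$ has already ended at a time in $[-1,t)$ is at most
$n^22^{-L}\le\alpha n/4$. Therefore
\[
\sum_{w\in\{0,1\}^L}P(\tau_w\in S\cap[L,n])\ge\alpha n/2 ,
\]
and the sum has fewer than $8n/\alpha$ terms.
\end{proof}

\noindent
\textbf{A random time series.} Theorems \ref{T4}--\ref{T6} rest on one construction. It
combines stagewise modification, as in \cite{Ryabko,GMY}, with the random labelling
familiar from lower bounds in pattern recognition \cite{DGL}.

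Take integers $L_1<L_2<\cdots$ and integer windows $I_j=[s_j,t_j)$, where
$1\le s_j<t_j\le s_{j+1}$. Let $U_t$ be independent random variables, and define
\emph{addresses} $a_j(t)$ in one of two ways.
\begin{itemize}
\item Discrete case: $U_t$ is a fair bit, $a_j(t)=U_{t-L_j+1}^t$, and $s_j\ge L_j$.
\item Continuous case: $U_t$ is uniform on $[0,1)$, and $a_j(t)$ consists of its first
$L_j$ binary digits.
\end{itemize}
Take rates $\delta_j(a)\ge0$, $a\in\{0,1\}^{L_j}$, such that
$\sum_j\delta_j(a_j(t))\le1/4$ always. Let $\xi_j(a)$ be independent Poisson variables
with means $\delta_j(a)$, independent of $U$. Given $U$ and $\xi$, let $\eta_t$ be
independent Poisson variables with means $1/4-\sum_j\delta_j(a_j(t))$. Put
\begin{equation}\label{model}
B_{t+1}=\Bigl(\eta_t+\sum_j\xi_j(a_j(t))\Bigr)\bmod2,\qquad X_t=U_t+2B_t .
\end{equation}

Write $\PP$ for the joint law and $P_\xi$ for the law given $\xi$. The sum in
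(\ref{model}) is almost surely finite. For almost every $\xi$, the series under $P_\xi$
is a stationary function of an i.i.d.\ sequence, and so it is stationary and ergodic.
Let $\PP_j$ be the law obtained by setting $\delta_i=0$ for all $i>j$. It depends only on
the lengths and rates with indices at most $j$. Put $\kappa_j=t_j^22^{-L_j}$.

In the next lemma the scheme may use an auxiliary random element $R$, independent of
everything else.

\begin{lemma}\label{key}
(i) The law of $X_0^{t_j}$ under $\PP_{j-1}$ is within $\kappa_j$, in total variation, of
its law under $\PP$ and of its law under $\PP_j$.

(ii) If $\sum_j\kappa_j<\infty$ and a scheme is consistent for $P_\xi$ for almost every
$\xi$, then
\[
\sum_j\ \sum_{n\in S\cap I_j}\delta_j(a_j(n))<\infty\qquad\PP\text{-almost surely.}
\]
\end{lemma}
\begin{proof}
Let $F_j$ be the event that the addresses $a_j(t)$, $-1\le t<t_j$, are distinct. In both
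cases two given addresses agree with probability $2^{-L_j}$, so $\PP(F_j^c)\le\kappa_j$.
On $F_j$ the corresponding addresses of every higher level are distinct too.

(i) Condition on $U\in F_j$ and on the $\xi_i$ with $i<j$. Under each of the three laws,
the variables $\eta_t+\sum_{i\ge j}\xi_i(a_i(t))$, $-1\le t<t_j$, are then independent
Poisson variables with means $1/4-\sum_{i<j}\delta_i(a_i(t))$. So the three laws of
$X_0^{t_j}$ agree on $F_j$.

(ii) Let $n$ run through the union of the windows, and let $j$ denote the index with
$n\in I_j$. Put
\[
b_n=\sum_{i\le j}\xi_i(a_i(n))\bmod2,\qquad p_n=\PP(B_{n+1}=1|R,\xi,X_0^n).
\]
Under $P_\xi$ we have $m_n=\frac12+2p_n$. Let $\hat p_n$ be the point of $[0,1]$ nearest
to $(h_n-\frac12)/2$. Consistency gives $1_{\{n\in S\}}(\hat p_n-p_n)\to0$ almost surely.

Let $\mathcal G_n$ be generated by $R$, $X_0^n$ and the $b_t$ with $t\le n$. Since $b_t$
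is a function of $\xi$ and $X_0^t$, we have $\mathcal G_n\subseteq\sigma(R,\xi,X_0^n)$.
By (H),
\begin{equation}\label{k1}
1_{\{n\in S\}}\bigl(\hat p_n-\PP(B_{n+1}=1|\mathcal G_n)\bigr)\to0
\quad\text{almost surely.}
\end{equation}

Let $\mathcal H_n$ be generated by $R$, the whole sequence $U$, all $\eta_t$ and
$\xi_i(a_i(t))$ with $-1\le t<n$ and $i\ge1$, and the $\xi_i(a_i(n))$ with $i<j$. These
$\sigma$-fields increase, and $X_0^n$ is $\mathcal H_n$-measurable. On $F_j$, and given
$\mathcal H_n$, the variables $\eta_n$ and $\xi_i(a_i(n))$, $i\ge j$, are still independent
Poisson variables with their original means. These means add up to at most $1/4$. As
$\mathcal G_n\subseteq\sigma(\mathcal H_n,\xi_j(a_j(n)))$, it follows that
\[
\PP(B_{n+1}\ne b_n|\mathcal G_n)\le\tfrac14+\PP(F_j^c|\mathcal G_n).
\]
Almost surely $F_j$ holds for all large $j$, so the last term tends to zero by (H).
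Together with (\ref{k1}), this shows that only finitely many of the events
\[
E_n=\{n\in S,\ |\hat p_n-b_n|\ge1/2\}
\]
occur.

Now put $\delta=\delta_j(a_j(n))$. On $F_j$, and given $\mathcal H_n$, the bit $b_n$ takes
each value with probability at least $(1-\exp(-2\delta))/2\ge\delta/2$. At least one of
the two values is at distance $1/2$ or more from $\hat p_n$. Thus
$\PP(E_n|\mathcal H_n)\ge\delta/2$ on $F_j\cap\{n\in S\}$. The event $E_n$ belongs to the
next $\sigma$-field of the sequence $\mathcal H$, and (L) gives the assertion.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

\begin{proof}
Up to time $n$ at most $\epsilon_in$ objections of level $i$ are upheld. Hence
$N(n)\ge n-\sum_i\epsilon_in=n/(1+\epsilon)$. Taking $n=\zeta_k$ gives the growth bound.

Assume first that the series is ergodic, and let $\mu$ be the law of $Y_0$. Fix $i$. Call
a rule \emph{valid} if $|e-\varphi|\le2^{-i}$ $\mu$-almost everywhere on $A$. Call it
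\emph{good} if in addition $\mu(A^c)<\epsilon_i/2$. There are countably many rules, so the
almost sure statements below hold for all of them simultaneously.

\emph{A good rule exists.} Let $A^{(k)}$ be the union of those cylinders $Q_k(y)$ for
which the oscillation of $e$ on $Q_k(y)\cap C$ is at most $2^{-i}$. By continuity on $C$,
these sets increase to a set containing $C$. Take $A=A^{(k)}$ with $k$ large, and let
$\varphi$ be a suitable rational constant on each cylinder.

\emph{A good rule passes test $(i,n)$ for all large $n$.} Condition (\ref{test1}) follows
from the ergodic theorem. Suppose that $A$ and $\varphi$ depend only on $y_{-d}^0$. If
$t\ge d$ and $Y_t^\circ\in G\subseteq A$, then $Y_t\in A$ and
$|e(Y_t)-\varphi(Y_t^\circ)|\le2^{-i}$. The terms with $t<d$ contribute $O(1)$, uniformly
in $G$. So (\ref{test2}) follows from Lemma~\ref{uniform}.

\emph{A rule that is not valid fails test $(i,n)$ for all large $n$.} For some sign
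$\sigma$, the function $\sigma(e-\varphi)-2^{-i}$ has positive integral over a Borel
subset of $A$. By approximation it has positive integral over some $G\in\mathcal A$ with
$G\subseteq A$. Since $\gamma_n\to0$, the ergodic theorem shows that (\ref{test2})
eventually fails for this $G$.

If level $i$ changed its rule infinitely often, it would adopt a fixed good rule at
arbitrarily late times, and would then never leave it. So it settles on a final rule
$(A,\varphi)$. This rule passes all late tests and is therefore valid. By (\ref{test1}),
level $i$ makes at most $\epsilon_in/2+O(1)$ objections up to time $n$, so all its late
objections are upheld. Hence $Y_n\in A$ for all large $n\in S$. Lemma~\ref{interval},
applied to the level sets of $\varphi$ within $A$, gives
\[
e(Y_n),\ m_n\in J_{i,n}\qquad\text{for all large }n\in S .
\]
This holds for every $i$. Thus for fixed $i$ and large $n\in S$, the intervals
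$J_{1,n},\dots,J_{i,n}$ intersect, and so $h_n\in J_{i,n}$. Then $h_n$ is within $2^{1-i}$
of both $e(Y_n)$ and $m_n$. This proves the ergodic case.

For a general stationary series we use the ergodic decomposition. In almost every
component, $C$ has probability one, and $|X_0|\rho(|X_0|)$ and $e(Y_0)$ are integrable.
By Lemma~\ref{uniform} and the ergodic theorem, in almost every component
$1_G(Y_0)(X_1-e(Y_0))$ has mean zero for all $G\in\mathcal A$. So $e$ is also the
conditional expectation in that component. The ergodic case now gives
$h_n-e(Y_n)\to0$ along $S$ almost surely.

Finally suppose that $|X_0|\le M$, and let $\bar h_n$ be the point of $[-M,M]$ nearest to
$h_n$. Along $S$, both $h_n-\bar h_n$ and $\bar h_n-e(Y_n)$ tend to zero. Apply (H) to
$1_{\{n\in S\}}(\bar h_n-e(Y_n))$ and the $\sigma$-fields $\sigma(X_0^n)$. We get
$\bar h_n-m_n\to0$ along $S$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

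\begin{proof}
By induction $n=k\phi_k$ is admissible in (\ref{stop2}), so $\zeta_k\le k\phi_k$.

Let $J_j$ be the closed convex hull of $e(A_j\cap C)$. These intervals are nested and
almost surely nonempty, and $J_j$ is a function of $W_j$. The cylinder defined by
$\hat W_j$ is contained in $Q_j(Y_0)$. By continuity and Lemma~\ref{reverse}, the $J_j$
therefore shrink almost surely to a point $e^*$. We show that $h_n$ and $m_{\zeta_k}$ both
tend to $e^*$.

The variable $Z_j=\psi_j(X_{\lambda_j+1})$ is a function of $W_{j+1}$. By
Lemma~\ref{reverse} and the integrability of $X_1$,
\[
\sum_{j\ge1}\frac{EZ_j^2}{j^2}\le
\sum_{j\ge1}\frac{E\bigl((|X_1|+1)^21_{\{|X_1|\le j\}}\bigr)}{j^2}<\infty .
\]
So the averages of the martingale differences $Z_j-E(Z_j|W_j)$ tend to zero almost
surely. Next,
\[
E(Z_j|W_j)=E(X_{\lambda_j+1}|W_j)+E(Z_j-X_{\lambda_j+1}|W_j).
\]
The first term is the mean of $e$ over the cylinder $A_j$ with respect to the law of
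$Y_0$, and so it lies in $J_j$. The sequence of second terms has the law of the sequence
$E(\psi_j(X_1)-X_1|\hat W_j)$, which tends to zero by (H). Hence $h_n\to e^*$.

By Lemma~\ref{interval}, applied to all cylinders, $m_n\in J_j$ whenever $D_n\ge j\ge1$.
It remains to prove that $D_{\zeta_k}\to\infty$.

Fix $j\ge1$. By the ergodic theorem, almost surely every cylinder visited by the sequence
$Y_n$ is visited with positive limiting frequency. So $\{n:D_n\ge j\}$ has a random
density $\beta>0$. Put $r_k=k\phi_k^{1/(j+1)}$. For large $k$, the interval
$[r_k,(1+2/\beta)r_k]$ contains at least $k$ times $n$ with $D_n\ge j$. By (\ref{stop2}),
each of them that does not exceed $\zeta_k$ belongs to $S$. Therefore
$\zeta_k\le(1+2/\beta)r_k$. On the other hand, $D_{\zeta_k}<j$ would imply
$\zeta_k\ge k\phi_k^{1/j}$. For large $k$ these two bounds are incompatible.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

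Let $U_t$ be independent fair bits. We say that words $w_i$ converge to
$z=(\dots,z_{-1},z_0)$ if, for each $l$, all but finitely many of them end in $z_{-l}^0$.
In both constructions $X_t$ is an integer and $U_t=X_t\bmod2$.

\begin{proof}[Proof of (a)]
Suppose that $\limsup_n EN(n)/n>0$ when the scheme is run on $U$. By Lemma~\ref{first} and
compactness, there are $c>0$ and words $w_i$ of lengths $L_i\ge i^2$, converging to some
$z$, such that
\[
P(\tau_{w_i}\in S,\ \tau_{w_i}\ge L_i)\ge c .
\]
Let $\Theta$ be independent of $U$, with $P(\Theta=i)=2^{-i-1}$ for $i\ge0$. Put $X=U$ if
$\Theta=0$, and
\[
X_{t+1}=U_{t+1}+2^i1_{\{U_{t-L_i+1}^t=w_i\}}\qquad\text{if }\Theta=i\ge1 .
\]
This series is stationary and has finite moments of every order.

Let $C$ consist of the pasts so generated for which $U_{-\infty}^0\ne z$ and every word
occurs in $U_{-\infty}^{-1}$. Such a past determines $\Theta$. We have $e=\frac12+2^i$ if
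$\Theta=i\ge1$ and $w_i$ ends at time $0$, and $e=\frac12$ otherwise. This function is
locally constant on $C$. Indeed, if $\Theta=i\ge1$, a single value larger than $1$
identifies $i$. If $\Theta=0$, a finite stretch of the past shows that no $w_i$ with large
$i$ ends at time $0$. Each of the finitely many other values $i\ge1$ is ruled out by an
occurrence of $w_i$ followed by a value in $\{0,1\}$. Thus the scheme is consistent for $X$.

Put $\pi_i=P(\tau_{w_i}<L_i-1|U_0^{L_i})$. Since $E\pi_i\le L_i2^{-L_i}$, the events
\[
E_i=\{\Theta=0,\ \tau_{w_i}\in S,\ \tau_{w_i}\ge L_i,\ \pi_i\le1/2\}
\]
have probability at least $c/2-o(1)$. Consider an outcome in $E_i$, with $\tau_{w_i}=n$
and $U_0^n=u$. For these values of $n$ and $u$,
\[
P(\Theta=i,\ X_0^n=u)=2^{-i-1}(1-\pi_i)P(U_0^n=u)\ge2^{-i-2}P(X_0^n=u).
\]
Hence $m_n\ge\frac12+2^i2^{-i-2}=\frac34$. With probability at least $c/2$, infinitely
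many $E_i$ occur. But on $\{\Theta=0\}$ we have $g_k\to\frac12$, because the scheme is
consistent for coin tossing. This is a contradiction.
\end{proof}

For (b) we cancel unwanted modifications by rare large values, in the spirit of Bahadur
and Savage \cite{BS}. The choice of what to cancel adapts the marker method of
Friedberg \cite{F}.

\begin{proof}[Proof of (b)]
Let $V_t$ be independent and uniform on $[0,1)$, and independent of $U$. The series will be
\begin{equation}\label{cancel}
X_{t+1}=U_{t+1}+\sum_{s\ge1}2^s1_{\{U_{t-L_s+1}^t=w_s\}}\,q_s(V_{t+1}).
\end{equation}
An index $s$ is either \emph{live}, with $q_s=1$, or \emph{cancelled}, with
$q_s=1-M1_{[0,1/M)}$ for a positive integer $M$. In the latter case $q_s(V_0)$ has mean zero.
In both cases $E|q_s(V_0)|\le2$. We shall have $2^{L_s}\ge4^s$. So the series is integrable
and ergodic, and
\begin{equation}\label{live}
e(Y_t)=\tfrac12+\sum_{s\ \mathrm{live}}2^s1_{\{U_{t-L_s+1}^t=w_s\}} .
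\end{equation}

\emph{Stage $s\ge1$.} Let $X^{(s-1)}$ be given by (\ref{cancel}) with only the indices
below $s$, in their present state. It is an ergodic member of $\mathcal C$, and its
conditional means are at most $2^s-\frac32$. Choose $n_s\ge4^s(n_{s-1}+1)$ so large that,
with probability at least $1-2^{-s}$, all estimates for $X^{(s-1)}$ at stopping times beyond
$\log_2n_s$ are at most $2^s-1$. Apply Lemma~\ref{first} with $n=n_s$ to the stopping times
for $X^{(s-1)}$. This gives $\alpha_s$, $w_s$ and $L_s$. Put $M_s=2^s(n_s+1)$.

Let $w|j$ denote the last $j$ bits of $w$ read backwards, and order these strings
lexicographically. Let $s(1)<\dots<s(r)$ be the live indices. Take the least $j\le r$ with
$w_s|j>w_{s(j)}|j$, or $j=r+1$ if there is none. Cancel $s(j),\dots,s(r)$ permanently, using
$M=M_s$, and make $s$ the $j$th live index.

\emph{The limit belongs to $\mathcal C$.} Once the first $j-1$ places of the list have
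stopped changing, place $j$ is filled. Every later change of place $j$ increases a string of
$j$ bits. So every place has a final occupant, again denoted by $s(j)$. By construction,
$w_{s(j')}|j\le w_{s(j)}|j$ for $j'>j$. For each $l$ the strings $w_{s(j)}|l$, $j\ge l$, are
thus nonincreasing, and the words $w_{s(j)}$ converge to some $z$. By (\ref{live}), $e$ is
locally constant on the integer pasts with $U_{-\infty}^0\ne z$. Hence the scheme is
consistent for the final series $X$.

\emph{The density.} Let $H_s$ be the event that no $w_{s'}$ with $s'>s$ ends at a time in
$[-1,n_s)$, and that $V_t\ge1/M_s$ for $0\le t\le n_s$. Then
\[
P(H_s^c)\le\sum_{s'>s}\frac{n_s+1}{4n_{s'}}+2^{-s}\le2^{1-s}.
\]
On $H_s$ we have $X_t=X_t^{(s-1)}$ for $0\le t\le\min(n_s,\tau_{w_s})$.

Let $s$ be an index that stays live. By (\ref{live}), $m_n\ge2^s$ whenever $n\ge L_s$ and
$w_s$ ends at time $n$. So with probability at least
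\[
(\alpha_s^2-1/n_s)/16-3\cdot2^{-s},
\]
the scheme run on $X$ errs by at least $1$ at a stopping time not smaller than $L_s$.
Consistency forces $\alpha_s\to0$ along the live indices. Moreover
$P(\tau_{w_s}<n_s)\le(n_s+1)2^{-L_s}\le\alpha_s$. For the series $X$ we conclude that
$EN(n_s)/n_s\le2\alpha_s+2^{1-s}\to0$ along the live indices. Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

\begin{proof}
Suppose that a scheme is consistent as stated, and that $N(n)/n\to1$ almost surely for every
ergodic binary Markov chain of finite order.

We first pass to the alphabet $\{0,1,2,3\}$. Encode the letter $u+2b$ by the block $110b0u0$,
and place the origin at a uniformly chosen position in the block of $X_0$. The word $11$ marks
the beginnings of the blocks. So the encoding preserves stationarity, ergodicity, the finite
order Markov property and the finitarily Markovian property.

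Define a new scheme as follows. At time $n$, feed the code of $X_0^n$, followed by $110$, to
the binary scheme. If it stops there with estimate $h$, stop with estimate $\frac12+2h$. The
origin is at the start of a block with probability $1/7$, and this event is visible in the first
two bits. Hence the new scheme is consistent for every finitarily Markovian $P_\xi$ in the
discrete case of (\ref{model}). It has density one whenever $P_\xi$ is Markov of finite order.

Now take $I_j=[L_j,2L_j)$. Let $\delta_j(a)=1/8$ if $a$ ends in $10^j$ (a one followed by $j$
zeros), and $\delta_j(a)=0$ otherwise. At any time at most one rate is nonzero. Let $E_j$ be
the event that $10^j$ ends in the sequence $U$ at some time in $S\cap I_j$.

Suppose that $L_1,\dots,L_{j-1}$ have been chosen, and put $L_0=0$. Under $\PP_{j-1}$, and given
$\xi$, the series is Markov of finite order. So $S$ has density one, while the occurrences of
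$10^j$ have positive density. We can therefore choose $L_j>\max(j,2L_{j-1})$ with
$\PP_{j-1}(E_j)\ge1/2$.

The resulting $P_\xi$ are finitarily Markovian. Indeed, if the past of $U$ ends in $10^j$, then
the last $L_j$ letters determine the law of the next one, and for $j=0$ one letter suffices. The
numbers $\kappa_j=4L_j^22^{-L_j}$ are summable. By Lemma~\ref{key}(ii), almost surely only
finitely many $E_j$ occur. But Lemma~\ref{key}(i) gives $\PP(E_j)\ge1/2-\kappa_j$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T5}}

\begin{proof}
By scaling we may replace $[0,1]$ with $[0,3]$. Use the continuous case of (\ref{model}), with
constant rates $\delta_j=2^{-j-3}$. Given $\xi$, the value $X_{t+1}$ is a function of
$(U_t,U_{t+1},\eta_t)$, the $\eta_t$ are i.i.d.\ and independent of $U$, and $X_t$ determines
$U_t$. So, given $\xi$, the series is a stationary one-dependent first order Markov chain, both
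under $\PP$ and under every $\PP_j$.

Suppose that a scheme is consistent for all such chains. At stage $j$ put $s_j=t_{j-1}$, with
$s_1=1$. Since $S$ is $\PP_{j-1}$-almost surely infinite, we can choose $t_j$ with
\[
\PP_{j-1}\bigl(\delta_j|S\cap I_j|\ge1\bigr)\ge1/2 .
\]
Then choose $L_j>L_{j-1}$ so large that $\kappa_j\le2^{-j}$. By Lemma~\ref{key}(i), with
$\PP$-probability at least $1/2$ we have $\delta_j|S\cap I_j|\ge1$ for infinitely many $j$. This
contradicts Lemma~\ref{key}(ii).
\end{proof}

\section{Proof of Theorem~\ref{T6}}

\begin{proof}
\emph{Step 1. If a possibly randomized scheme is consistent for all the laws $P_\xi$ of the
discrete case, then (\ref{logstar}) holds almost surely for one of them.}

Let $L_1=32$, $L_{j+1}=2^{L_j/4}$ and $I_j=[L_j,L_{j+1})$. Then $\kappa_j=L_{j+1}^{-2}$. The
rates will be constants $\delta_j$. Put
\[
K_j=|S\cap I_j|,\qquad \Pi_j=\prod_{i<j}\Bigl(1-\tfrac12\min(1,\delta_iK_i)\Bigr).
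\]
Suppose that $\delta_1,\dots,\delta_{j-1}$ have been chosen, with sum at most $1/4$. Let
$\delta_j$ be the least $\delta\ge0$ for which
\[
\EE_{j-1}\bigl(\Pi_j\min(K_j,1/\delta)\bigr)\le16,\qquad\text{where }1/0=\infty .
\]
The left side is continuous in $\delta$, and the inequality holds at $\delta=1/16$. So $\delta_j$
exists, and there is equality if $\delta_j>0$. In all cases
$\EE_{j-1}(\Pi_j-\Pi_{j+1})=8\delta_j$. Summing, and using Lemma~\ref{key}(i), we get
\[
8\sum_{i\le j}\delta_i\le1+\sum_{i<j}\bigl(\EE_i\Pi_{i+1}-\EE_{i-1}\Pi_{i+1}\bigr)
\le1+\sum_i\kappa_i\le2 .
\]
Thus the induction continues, and $\PP$ is defined.

Put $\Gamma_j=\Pi_j\min(K_j,1/\delta_j)$. By Lemma~\ref{key}(i),
$\EE\Gamma_j\le16+\kappa_jL_{j+1}\le17$. By Lemma~\ref{key}(ii), $\sum_j\delta_jK_j<\infty$
almost surely. Hence $\Pi_\infty=\lim_j\Pi_j>0$, and $K_j\le\Gamma_j/\Pi_\infty$ for all large
$j$. Fatou's lemma gives
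\[
\liminf_{J\to\infty}\frac1J\sum_{j\le J}K_j<\infty\quad\text{almost surely.}
\]
Also $\sum_j\Gamma_jj^{-1-\beta}<\infty$ almost surely, so $\sum_{j\le J}K_j=o(J^{1+\beta})$ by
Kronecker's lemma. For $n\in I_J$ we have $N(n)\le L_1+\sum_{j\le J}K_j$. We also have
$\log^*n\ge J/2$, because $L_{j+2}\ge2^{L_j}$. So (\ref{logstar}) holds $\PP$-almost surely, and
therefore $P_\xi$-almost surely for almost every $\xi$.

\medskip
\emph{Step 2. Passage to two letters.}

Let $X$ have one of the laws $P_\xi$. Encode the letter $u+2b$ by the block $(v,v\oplus u,b)$.
Here $v$ is a fresh random bit, equal to $1$ with probability $3/4$ if $(u,b)=(0,1)$, and with
probability $1/2$ otherwise. Place the origin at a uniform position $\theta$ in block $0$. This
gives a stationary ergodic binary series $X'$, for which the given scheme is consistent.

Let $\Theta$ consist of $\theta$ and block $0$. By Pinsker's inequality and the chain rule for
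mutual information,
\[
\sum_lE\bigl(P(X'_{l+1}=1|\Theta,X'_0,\dots,X'_l)-P(X'_{l+1}=1|X'_0,\dots,X'_l)\bigr)^2
\le H(\Theta)<\infty .
\]
So the estimates remain consistent when $\Theta$ is added to the conditioning.

Given $\theta$ and the blocks $0,\dots,n$, the bits $U_{n+1}$ and $B_{n+1}$ are independent. The
first is fair, and the second has mean $p_n=P_\xi(B_{n+1}=1|X_0^n)$. If $b=0$, the first two bits
of a block are uniform. If $b=1$, they equal $00,01,10,11$ with probabilities
$\frac18,\frac14,\frac14,\frac38$. Thus each word $w$ of length $0$, $1$ or $2$ begins the next
block with conditional probability at least $1/8$. Moreover, the probability of a $1$ after $w$
is strictly larger for $b=1$ than for $b=0$. Consequently the conditional probability of a $1$
after $w$ is $\chi_w(p_n)$, where $\chi_w$ is a fixed continuous and strictly increasing function
on $[0,1]$.

Define a randomized scheme for $X$ which performs this encoding itself. It stops at $n$ if, for
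some such $w$, the binary scheme would stop after reading the bits from the origin to the end of
block $n$, followed by $w$. It takes the first such $w$ in a fixed order, projects the binary
estimate onto the range of $\chi_w$, and applies $\chi_w^{-1}$. Calling the result $\hat p_n$, it
outputs $\frac12+2\hat p_n$.

Suppose that these binary estimates differed from $\chi_w(p_n)$ by more than some $c>0$
infinitely often. By (L), the chosen word $w$ would actually follow at infinitely many of those
times, and the binary scheme would err by more than $c$ infinitely often. This has probability
zero. Since the $\chi_w^{-1}$ are uniformly continuous, $\hat p_n-p_n\to0$ along the new stopping
times.

Every binary stopping time $l\ge5$ produces a new stopping time $n\le l$, and this map is at most
three-to-one. So the new scheme stops infinitely often and is consistent for every $P_\xi$. The
counting function $N'$ of the binary scheme satisfies $N'(n)\le3N(n)+5$. Step 1 now proves the
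theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Algoet} P. Algoet, Universal schemes for learning the best nonlinear predictor given the
infinite past and side information, \emph{IEEE Trans. Inform. Theory} 45 (1999), 1165--1185.

\bibitem{BS} R. R. Bahadur and L. J. Savage, The nonexistence of certain statistical procedures in
nonparametric problems, \emph{Ann. Math. Statist.} 27 (1956), 1115--1122.

\bibitem{Bailey} D. H. Bailey, \emph{Sequential Schemes for Classifying and Predicting Ergodic
Processes}, Ph.D. thesis, Stanford University, 1976.

\bibitem{BD} D. Blackwell and L. Dubins, Merging of opinions with increasing information,
\emph{Ann. Math. Statist.} 33 (1962), 882--886.

\bibitem{Cover} T. M. Cover, Open problems in information theory, in \emph{1975 IEEE--USSR Joint
Workshop on Information Theory}, 35--36.

\bibitem{DGL} L. Devroye, L. Gy\"orfi and G. Lugosi, \emph{A Probabilistic Theory of Pattern
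Recognition}, Springer, 1996.

\bibitem{F} R. M. Friedberg, Three theorems on recursive enumeration, \emph{J. Symbolic Logic} 23
(1958), 309--316.

\bibitem{GMY} L. Gy\"orfi, G. Morvai and S. Yakowitz, Limits to consistent on-line forecasting for
ergodic time series, \emph{IEEE Trans. Inform. Theory} 44 (1998), 886--892.

\bibitem{M03} G. Morvai, Guessing the output of a stationary binary time series, in
\emph{Foundations of Statistical Inference}, Physica, 2003, 207--215.

\bibitem{MW04} G. Morvai and B. Weiss, Intermittent estimation of stationary time series,
\emph{Test} 13 (2004), 525--542.

\bibitem{MW05a} G. Morvai and B. Weiss, Inferring the conditional mean, \emph{Theory Stoch.
Process.} 11 (2005), 112--120.

\bibitem{MW05b} G. Morvai and B. Weiss, Prediction for discrete time series, \emph{Probab. Theory
Related Fields} 132 (2005), 1--12.

\bibitem{MW05c} G. Morvai and B. Weiss, Limitations on intermittent forecasting, \emph{Statist.
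Probab. Lett.} 72 (2005), 285--290.

\bibitem{MW07} G. Morvai and B. Weiss, On estimating the memory for finitarily Markovian processes,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 15--30.

\bibitem{MW11} G. Morvai and B. Weiss, Nonparametric sequential prediction for stationary processes,
\emph{Ann. Probab.} 39 (2011), 1137--1160.

\bibitem{MW12} G. Morvai and B. Weiss, A note on prediction for discrete time series,
\emph{Kybernetika} 48 (2012), 809--823.

\bibitem{MW21a} G. Morvai and B. Weiss, Consistency, integrability and asymptotic normality for some
intermittent estimators, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021), 1643--1667.

\bibitem{MW21b} G. Morvai and B. Weiss, Intermittent estimation for finite alphabet finitarily
Markovian processes with exponential tails, \emph{Kybernetika} 57 (2021), 628--646.

\bibitem{Ryabko} B. Ya. Ryabko, Prediction of random sequences and universal coding, \emph{Problems
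Inform. Transmission} 24 (1988), 87--96.

\bibitem{Williams} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
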